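# Belavin–Drinfeld cohomology over arbitrary fields and the integral classification of quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karolinsky, Pianzola and Stolin classified the non-triangular Lie bialgebra structures on a split simple Lie algebra over $\mathbb C((t))$. We extend their classification explicitly to every field of characteristic zero, in all types. We then determine which structures over $\mathbb C((t))$ have a form over $\mathbb C[[t]]$, that is, come from quantum groups, and we list all such forms when the discriminant is squarefree. As an application we prove the Gerstenhaber–Giaquinto boundary conjecture for generalized Cremmer–Gervais $r$-matrices.

## 1. Results

### 1.1 Notation

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be split simple over $\mathbb Q$, with adjoint group $G$, torus $T$, simple roots $\Gamma$ (Bourbaki numbering) and Chevalley generators $e_\alpha,f_\alpha,h_\alpha$. Let $\iota=-w_0$, and let $\mathfrak h_\pm$ be the $(\pm1)$-eigenspaces of $w_0$.

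The Killing form identifies $\Lambda^2\mathfrak g$ with the skew operators on $\mathfrak g$. By Whitehead's lemma, Lie bialgebra structures on $\mathfrak g_A$, for a $\mathbb Q$-algebra $A$, correspond to the $R\in\Lambda^2\mathfrak g_A$ with
$$[Rx,Ry]-R([Rx,y]+[x,Ry])=-d\,[x,y]\tag{1}$$
for some $d\in A$, the *discriminant*. Throughout, $d\ne0$ and $b$ is a fixed square root of $d$. We classify solutions up to gauge equivalence, that is, up to $G(A)$. For our rings, isomorphism classes are then the orbits of the finite group of diagram automorphisms.

A *triple* is an isometry $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$, without cycles. It partitions $\Gamma$ into *strings* $\alpha,\tau\alpha,\tau^2\alpha,\dots$. Let $\mathfrak m$ be generated by the $e_\alpha,f_\alpha$ with $\alpha\in\Gamma_1$. Let $\theta:\mathfrak m\to\mathfrak g$ send $e_\alpha,f_\alpha$ to $e_{\tau\alpha},f_{\tau\alpha}$. Define $\theta_+$ on $\mathfrak n^+$ and $\theta_-$ on $\mathfrak n^-$ as $\theta$ and $\theta^{-1}$ respectively, extended by zero on the remaining root spaces. For $S\in\Lambda^2\mathfrak h$ with
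$$S(h_\alpha-h_{\tau\alpha})=b(h_\alpha+h_{\tau\alpha})\qquad(\alpha\in\Gamma_1),\tag{2}$$
put
$$R(b,\tau,S)=\Big(-b\,\frac{1+\theta_-}{1-\theta_-}\Big)\oplus S\oplus\Big(b\,\frac{1+\theta_+}{1-\theta_+}\Big).$$
The Belavin–Drinfeld theorem [BD] says that over an algebraically closed field these operators solve (1), and every solution is $G$-conjugate to exactly one of them. We call $(\tau,S)$ its *parameters*.

The triple $\tau$ is *symmetric* if $\iota\Gamma_1=\Gamma_2$ and $\iota\tau=\tau^{-1}\iota$. In that case $e(\tau)$ denotes the number of $\iota$-stable strings of even length.

### 1.2 Previous work

Put $O=\mathbb C[[t]]$ and $K=\mathbb C((t))$, with valuation $v$.

*Fields.* The non-twisted case $b\in F$ is settled over every field $F$ by [PS, KPS]. In the twisted case $b\notin F$, the gauge classes with given parameters form the *twisted Belavin–Drinfeld cohomology*. The main theorem of [KPS] computes it for $F=K$. Over general fields it was computed for $\mathfrak{sl}_n$ by Stolin and Pop [SP]. The real case is in [AJ], and unitary algebras are studied in [AS]. Alsaody and Pianzola [AP] give a general cohomological description when $d$ is invertible, and classify the forms of the standard structure over fields.

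*Quantum groups.* By Etingof and Kazhdan [EK], quantum groups deforming $U(\mathfrak g_{\mathbb C})$ correspond to solutions of (1) over $O$. In [KPS, §7] the integral forms of a solution over $K$ are embedded in a double coset space, which is studied for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. That paper does not determine which double cosets occur for a given solution, or whether any does.

*Boundary solutions.* Gerstenhaber and Giaquinto [GG] conjectured Corollary D below and proved it for $i=1$. Johnson [Jo] proved it for $n\equiv\pm1\pmod i$ and for $(i,n)=(5,12)$.

### 1.3 New results

Let $F$ have characteristic zero, $d\in F^\times$, and $L=F(b)$. Call $(\tau,S)$ *admissible* if it satisfies (2) and:

- when $b\in F$: $S\in\Lambda^2\mathfrak t_F$, where $\mathfrak t_F=\mathfrak h_F$;
- when $b\notin F$: $\tau$ is symmetric and $S\in\Lambda^2_F\mathfrak t_F$, where $\mathfrak t_F=\mathfrak h_{+,F}\oplus b\,\mathfrak h_{-,F}$.

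Suppose $b\notin F$, and let $\mathcal N=N_{L/F}L^\times$. Extend $a=(a_\alpha)\in(F^\times/\mathcal N)^{\Gamma^\iota}$ multiplicatively to $\mathbb Z\Gamma^\iota$, and write $a_i=a_{\alpha_i}$. Define the $L/F$-hermitian form
$$H(\beta_1,\dots,\beta_k)=\langle1,a(\beta_1),a(\beta_1+\beta_2),\dots,a(\beta_1+\dots+\beta_k)\rangle .$$
For a hermitian form $H$, let $q_H(x)=H(x,x)$, a quadratic form over $F$. If $H$ has rank $2m+1$, let $H_0$ be the form of Witt index $m$ with the same rank and determinant. Call $H$ *neutral* if $q_H-q_{H_0}$ lies in $I^4F$, the fourth power of the fundamental ideal of the Witt ring.

Define $\Sigma\subset(F^\times/\mathcal N)^{\Gamma^\iota}$ by the following table. It always contains $(-1,\dots,-1)$.

| Type | Condition for $a\in\Sigma$ |
|---|---|
| $A_{2m}$ | none |
| $A_{2m-1}$, $C_m$ | $-a_m\in\mathcal N$ |
| $B_n$ | $\langle1\rangle\perp q_H$ has Witt index $n$, where $H=\langle a_1\cdots a_n,\ a_2\cdots a_n,\dots,a_n\rangle$ |
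| $D_n$, $n$ even | $a_{n-1}a_n\in\mathcal N$ and $H(\alpha_1,\dots,\alpha_{n-1})$ is hyperbolic |
| $D_n$, $n$ odd | $H(\alpha_1,\dots,\alpha_{n-2})$ is hyperbolic |
| $G_2$ | $H(\alpha_2,3\alpha_1+\alpha_2)$ is neutral |
| $F_4$ | $H(\alpha_1,\alpha_2)$ is neutral |
| $E_6$ | $H(\alpha_2,\alpha_4)$ is neutral |
| $E_7$ | $-a_2a_5a_7\in\mathcal N$ and $H(\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_7)$ is neutral |
| $E_8$ | $H(\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_8,\alpha_0)$ is neutral and isotropic ($\alpha_0$ is the lowest root) |

**Theorem A.** *The parameters of every solution over $F$ are admissible. If $b\in F$, each admissible pair gives one gauge class. If $b\notin F$, the gauge classes with admissible parameters $(\tau,S)$ are in bijection with*
$$(F^\times/\mathcal N)^{e(\tau)}\times\Sigma .$$

The new part is the twisted case. For $F=K$ we have $\mathcal N=K^\times$, so there is one class, which is the theorem of [KPS]. In type $A$ we recover [SP].

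Now let $F=K$ and $j=t^{1/2}$. Put $\mathfrak t_O=\mathfrak h_O$ if $v(d)$ is even, and $\mathfrak t_O=\mathfrak h_{+,O}\oplus j\mathfrak h_{-,O}$ if $v(d)$ is odd. For admissible $(\tau,S)$, let $X(b,\tau,S)$ be the set of $G(O)$-orbits of solutions in $\Lambda^2\mathfrak g_O$ with these parameters.

**Theorem B.** *$X(b,\tau,S)$ is nonempty if and only if $d\in O$ and $S\in\Lambda^2_O\mathfrak t_O$.*

Let $M$ be the adjoint group of $\mathfrak m$. For symmetric $\tau$, let $\vartheta_0$ be the involution of $\mathfrak m$ with $e_\alpha\mapsto-f_{\tau^{-1}\iota\alpha}$ and $f_\alpha\mapsto-e_{\tau^{-1}\iota\alpha}$.

**Theorem C.** *Assume $S\in\Lambda^2_O\mathfrak t_O$.*

1. *If $v(d)=0$, then $X(b,\tau,S)\cong\mathbb Z_{\ge0}^{\Gamma_1}$.*
2. *If $v(d)=1$, then $X(b,\tau,S)$ is in bijection with the $M(\mathbb C)$-conjugacy classes of pairs*
$$\mu:\mathbb G_m\to M_{\mathbb C},\quad \vartheta\in M(\mathbb C)\vartheta_0,\qquad\text{with}\quad\vartheta\mu\vartheta^{-1}=\mu^{-1},\quad\vartheta^2=\mu(-1).$$

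*In particular, if $\Gamma_1=\emptyset$ and $v(d)\in\{0,1\}$, the integral form is unique.*

Part 1 is elementary, and part 2 is the substantial case. For $v(d)\ge2$ we decide existence but do not list the forms.

**Corollary D.** *Let $0<i<n$ be coprime. The Zariski closure of the cone over the orbit of the Cremmer–Gervais $r$-matrix $r_{CG}(i,n)\in\Lambda^2\mathfrak{sl}_n(\mathbb C)$ contains a triangular $r$-matrix whose carrier is the maximal parabolic subalgebra $\mathfrak p(i,n)$.*

Here triangular means $d=0$, and the carrier is the image of $R$.

## 2. Descent

Let $R_0=R(b,\tau,S)$. For dual bases $x_k,x^k$ of $\mathfrak g$ put $c(R)=\sum[Rx_k,x^k]$. Then
$$c(R_0)=4b\rho,\tag{3}$$
where $\rho\in\mathfrak h$ is the half-sum of the positive roots. Indeed, the terms involving $\theta_\pm$ have nonzero weight of height zero, so they vanish. Hence the stabilizer of $R_0$ is
$$C=\{x\in T:\alpha(x)=(\tau\alpha)(x)\text{ for }\alpha\in\Gamma_1\}.$$
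As observed in [KPS], this is a split torus with one coordinate for each string.

Let $R$ be a solution over $F$ with parameters $(\tau,S)$. Uniqueness of the parameters gives $S\in\Lambda^2\mathfrak h_L$. Hilbert 90 for $C$ then gives $R=gR_0$ with $g\in G(L)$. This settles the case $L=F$.

Let $L\ne F$, with conjugation $\sigma$, also written as a bar. The semilinear involution $g^{-1}\sigma g$ of $\mathfrak g_L$ commutes with $R_0$. By (3) it sends $\rho$ to $-\rho$, so $g^{-1}\sigma(g)\in w_0T$. Therefore it equals
$$\sigma_a:\quad e_\alpha\mapsto-a_\alpha f_{\iota\alpha},\qquad f_\alpha\mapsto-a_\alpha^{-1}e_{\iota\alpha},$$
for some $a\in(L^\times)^\Gamma$ with $a_{\iota\alpha}=\bar a_\alpha$. Let $\mathfrak g_a$ be the $F$-form fixed by $\sigma_a$.

The involution $\sigma_a$ commutes with $R_0$ exactly when $\sigma_a\theta_+=\theta_-\sigma_a$ and $w_0\bar S=S$. Evaluating on the $e_\alpha$, this says that $(\tau,S)$ is admissible and $a$ is constant on strings.

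Next, $\sigma_a$ has the form $g^{-1}\sigma g$ with $g\in G(L)$ exactly when $\mathfrak g_a$ is split. Indeed, a conjugating automorphism can be made inner by composing it with a diagram automorphism, and these commute with $\sigma$. Thus gauge classes correspond to the $C(L)$-conjugacy classes of those $\sigma_a$ with $a$ constant on strings and $\mathfrak g_a$ split.

Conjugation by $x\in T(L)$ multiplies $a_\alpha$ by $\overline{\alpha(x)}\,(\iota\alpha)(x)$. So, modulo $C(L)$, a pair of strings exchanged by $\iota$ contributes nothing, and a stable string contributes $F^\times/\mathcal N$. Conjugating by all of $T(L)$ shows that $\mathfrak g_a$ depends only on $(a_\alpha)_{\alpha\in\Gamma^\iota}$ modulo $\mathcal N$.

Finally, $\iota$ reverses each stable string. Such a string contains one fixed root if its length is odd, and none otherwise. Theorem A therefore follows from the next statement.

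**Proposition 1.** *$\mathfrak g_a$ is split if and only if $(a_\alpha)_{\alpha\in\Gamma^\iota}\in\Sigma$.*

## 3. Proof of Proposition 1

The form $\mathfrak g_a$ is inner. For a root $\beta\in\mathbb Z\Gamma^\iota$ we have $\sigma_ae_\beta=-a(\beta)e_{-\beta}$ in a Chevalley basis. So the rank-one subalgebra of $\beta$ is that of the quaternion algebra $(d,-a(\beta))$. Likewise, a chain $\beta_1,\dots,\beta_k$ of long roots of type $A_k$ gives the subalgebra $\mathfrak{su}(H(\beta_1,\dots,\beta_k))$.

### Tits algebras

The Tits algebra of an irreducible module is $(d,s^2)$, where $s$ is a semilinear operator on the module compatible with $\sigma_a$. Suppose that, on restriction to a product of commuting rank-one subalgebras as above, the tensor product of their standard modules occurs exactly once. Then $s$ preserves that constituent, and the Tits algebra is the product of their quaternion algebras. This gives:

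- $(d,-a_m)$ for the vector module of $A_{2m-1}$ and $C_m$;
- $(d,a_{n-1}a_n)$ for the vector module of $D_n$, $n$ even;
- $(d,-a_2a_5a_7)$ for the $56$-dimensional module of $E_7$, whose only weight pairing to $1$ with each of $\alpha_2,\alpha_5,\alpha_7$ is their half-sum.

These classes vanish if $\mathfrak g_a$ is split. In types $A$ and $C$ the converse also holds. In types $A_{2m}$ and $E_6$ the Tits algebras have odd exponent and split over $L$, so they are trivial. This settles types $A$ and $C$.

### Orthogonal types

Let $H=\langle\lambda_1,\dots,\lambda_m\rangle$. Let $q'$ be $\langle1\rangle$, $0$, or a hyperbolic plane, for $B_n$, $D_{\rm even}$, $D_{\rm odd}$ respectively. The algebra $\mathfrak{so}(q_H\perp q')$ has an evident Cartan subalgebra, split by $L$, on which $\sigma$ acts by $w_0$. So it is some $\mathfrak g_a$.

For $i,k\le m$, the roots $\varepsilon_i\pm\varepsilon_k$ have quaternion algebra $(d,-\lambda_i\lambda_k)$. In type $B$ the root $\varepsilon_i$ has $(d,-\lambda_i)$. Hence $\mathfrak g_a\cong\mathfrak{so}(q_H\perp q')$ with $H$ as in the table, provided $a_{n-1}a_n\in\mathcal N$ in type $D_{\rm even}$. This algebra is split exactly when the quadratic form has maximal Witt index.

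### Exceptional types

We use three standard facts. Here $G^{sc}$ is split and simply connected.

- **(a)** The Rost invariant has trivial kernel for $G^{sc}$ of type $G_2,F_4,E_6,E_7$, or $D_n$ with $n\le7$ [Ga]. It is compatible with inclusions of simple subgroups generated by long root subgroups.
- **(b)** $H^1(F,SU(H_0))$ classifies hermitian forms $H$ with the rank and determinant of $H_0$. The Rost invariant of $H$ is $e_3(q_H-q_{H_0})$ [KMRT, §§29, 31]. It vanishes exactly when $H$ is neutral.
- **(c)** If the twist of $G^{sc}$ by $\xi\in H^1(F,G^{sc})$ has an $F$-parabolic subgroup, then $\xi$ comes from the derived group of the corresponding split Levi subgroup. Indeed, the torsor reduces to the Levi subgroup, and Hilbert 90 applies to its abelianization. In particular, the twist is split only if $\xi$ is trivial.

We may assume that the Tits algebras are trivial. Let $G_a$ be the simply connected group of $\mathfrak g_a$. The chain $\beta_1,\dots,\beta_{2m}$ in the table gives $SU(H)\to G_a$. Twisting by the class of $H_0$ gives $SU(H_0)\to G'$, where $G'$ is again inner with trivial Tits algebras.

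The centralizer in $G'$ of a maximal split torus of $SU(H_0)$ is a Levi subgroup of an $F$-parabolic. Up to conjugacy, its roots are those orthogonal to $\beta_1,\beta_3,\dots,\beta_{2m-1}$. For $G_2,F_4,E_6$ these form $A_1,C_3,A_5$. For $E_7=\mathfrak{sl}_8\oplus\Lambda^4$ and $E_8=\mathfrak{sl}_9\oplus\Lambda^3\oplus\Lambda^6$ there are eight such roots, so all components have type $A$. Split simply connected groups of types $A$ and $C$ have trivial $H^1$. By (c), $G'$ is split.

Thus $G_a$ is the twist of $G^{sc}$ by the image $\xi$ of $[H]$. Facts (a)–(c) settle $G_2,F_4,E_6,E_7$, and show that neutrality is necessary for $E_8$.

In type $E_8$, suppose that $H$ is neutral and isotropic. By (c), $\xi$ comes from the derived group of a proper Levi subgroup. That group has at most one factor not of type $A$, and such a factor is covered by (a). So $\xi$ is trivial.

### Necessity of isotropy for $E_8$

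The chain spans a sublattice of index $3$ in the root lattice, so the values $a(\beta_i)$ determine $a$ modulo $\mathcal N$. Scale $H$ to have determinant $1$. The tuple $a=(-1,\dots,-1)$ gives a fixed homomorphism from $SU(H_0)$ to the split group. Twisting it by a cocycle of the diagonal torus gives $G_a$. So $G_a=E(H)$ depends only on the isometry class of $H$.

Suppose $E(H)$ is split. Then $q_{H\perp\langle-1\rangle}$ is a $20$-dimensional form in $I^4F$. By Hoffmann's theorem [Ho] and the Arason–Pfister theorem, a nonzero anisotropic form in $I^4$ of dimension less than $24$ is similar to a $4$-fold Pfister form. Our form splits over $L$. So it is Witt equivalent to $y\pi$, where
$$\pi=\langle1,-d\rangle\otimes\pi',\qquad\pi'=\langle1,x_1\rangle\otimes\langle1,x_2\rangle\otimes\langle1,x_3\rangle .$$
By Jacobson's theorem $q_H$ determines $H$, so
$$H\cong\langle1\rangle\perp y\pi'.\tag{4}$$
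The $18$-dimensional form $q_H$ is a subform of the $32$-dimensional Pfister form $\Pi=\langle1,y\rangle\otimes\pi$. It therefore suffices to prove that $\Pi$ is hyperbolic.

First regard $d,x_1,x_2,x_3,y$ as independent variables over $\mathbb Q$, generating a field $k$. Let $E$ be the $k$-group given by (4). Its Rost invariant is zero. Semenov's theorem [Se, Theorem 8.7] gives $u\in H^5(k,\mathbb Z/2)$ such that, for every extension $k'/k$, $u_{k'}=0$ exactly when $E_{k'}$ splits over an extension of odd degree.

Over $k(\Pi)$ the form $H$ is isotropic, so $E$ splits. By [OVV, Theorem 2.1], the kernel of $H^5(k,\mathbb Z/2)\to H^5(k(\Pi),\mathbb Z/2)$ is $\{0,e_5(\Pi)\}$. Over a real closure with $d<0$ and $x_i,y>0$, the group $E$ is the compact form, so $u\neq0$. Hence $u=e_5(\Pi)$.

Embed $k$ in $F'=F((z_1))\cdots((z_5))$ by sending the $i$-th variable to its original value in $F$ times $1+z_i$. These factors are squares. So $E_{F'}$ is the base change of our split group, and $e_5(\Pi_{F'})=0$. Thus the original form $\Pi$ is hyperbolic over $F'$, and hence over $F$ by Springer's theorem. This proves Proposition 1 and Theorem A. ∎

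## 4. Lagrangian subalgebras

From now on $\mathfrak g$ is complex and $F=K$. We use Drinfeld's description of bialgebras by Lagrangian subalgebras of the double. Their use over the dual numbers goes back to Stolin [St], and degenerating them is in the spirit of Evens and Lu [EL].

Let $v(d)$ be odd, so that $L=K(j)$ and $O_L=\mathbb C[[j]]$. Give $\mathfrak g_L$ the $K$-bilinear form obtained by taking the coefficient of $b$ in the Killing form. By (1), the map
$$R\mapsto W_R=(R+b)\mathfrak g_K$$
is a bijection from solutions onto the Lagrangian $K$-subalgebras complementary to $\mathfrak g_K$.

Write $R=gR_0$ and $g^{-1}\sigma g=\sigma_a$ as in §2. Apply $R_0+b$ to $x+\sigma_ax$ for $x\in\mathfrak n_L^+$, and put $y=2b(1-\theta_+)^{-1}x$. This gives
$$g^{-1}W_R=\{y+\theta_-\sigma_ay:y\in\mathfrak n^+_L\}\oplus Y,\qquad Y=(S+b)\mathfrak t_K.\tag{5}$$

Write $O_L/tO_L=\mathbb C[\epsilon]$, where $\epsilon$ is the class of $j$. For a $K$-subspace $W\subset\mathfrak g_L$, let $\overline W\subset\mathfrak g[\epsilon]$ be the reduction of $W\cap\mathfrak g_{O_L}$. If $v(d)=1$, then $O_L=O\oplus bO$. So $R$ is integral exactly when $W_R\cap\mathfrak g_{O_L}$ is a complement to $\mathfrak g_O$. By Nakayama's lemma,
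$$R\text{ is integral}\iff\overline{W_R}\cap\mathfrak g=0\qquad(v(d)=1).\tag{6}$$

Kostant's cascade [Ko] is a set of strongly orthogonal positive roots $\beta$ such that $w_0=\prod s_\beta$ and $[\mathfrak b,f_*]+\mathfrak b=\mathfrak g$. Here $\mathfrak b=\mathfrak h\oplus\mathfrak n^+$ and $f_*=\sum f_\beta$. Put
$$\mathfrak g'=\exp(-\epsilon f_*)\mathfrak g=\{x-\epsilon[f_*,x]:x\in\mathfrak g\}.$$

**Lemma 2.** *The following hold for any semisimple $\mathfrak g$.*

1. *If $V\subset\mathfrak h[\epsilon]$ meets $\mathfrak h_+\oplus\epsilon\mathfrak h_-$ trivially, then $(\mathfrak n^+[\epsilon]\oplus V)\cap\mathfrak g'=0$.*
2. *The subspace $\mathfrak n^-[\epsilon]\oplus\mathfrak h_+\oplus\epsilon\mathfrak h_-$ is a limit of $G(\mathbb C[\epsilon])$-conjugates of $\mathfrak g$.*

*Proof.* Kostant's equality gives $\mathfrak g'+\mathfrak b[\epsilon]=\mathfrak g[\epsilon]$. So $\mathfrak g'\cap\mathfrak b[\epsilon]$ has dimension $\dim\mathfrak h$. It contains $\mathfrak h_+$ and the elements $e_\beta+\epsilon h_\beta$, so it is their span. It therefore projects isomorphically onto $\mathfrak h_+\oplus\epsilon\mathfrak h_-$. This proves part 1. For part 2, take the lowest-weight terms of $\mathfrak g'$ under a regular dominant cocharacter. ∎

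## 5. Proof of Theorem B

### Reduction to the empty triple

Define a cocharacter $\lambda$ of $T$ by $\langle\alpha,\lambda\rangle=2k-\ell-1$ when $\alpha$ is the $k$-th root of a string of length $\ell$. Then $\theta_\pm$ have positive $\lambda$-weights. If $\tau$ is symmetric, then $w_0\lambda=\lambda$.

So for a solution $R=gR_0$ over $K$, the cocharacter $\lambda'=g\lambda g^{-1}$ is defined over $K$. Moreover $R$ equals $R^0=gR(b,\emptyset,S)$ plus terms of positive $\lambda'$-weight.

If $xR^0$ is integral for some $x\in G(K)$, then $x\lambda'(t^N)R$ is integral for large $N$.

Conversely, suppose $R$ is integral. Write $\lambda'=y\lambda_0y^{-1}$ with $y\in G(K)$ and $\lambda_0$ a cocharacter of $T$. By the Iwasawa decomposition, $y=kp$ with $k\in G(O)$ and $p$ in the parabolic subgroup of $\lambda_0$. The weight-zero part of the integral element $k^{-1}R=p\,y^{-1}R$ is $p_0y^{-1}R^0$, where $p_0$ is the Levi component of $p$. So $R^0$ has an integral conjugate.

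We may therefore assume $\tau=\emptyset$.

### Necessity

Let $R=gR_0$ be integral, with $g\in G(L)$ and $L=K(b)$. Let $U$ be the group of $\mathfrak n^+$, and write $g\in G(O_L)\,u\,T(L)$ with $u\in U(L)$. Then $uR_0$ is integral, and so is its weight-zero part $R_0$. Hence $b\in O_L$ and $S\in\Lambda^2\mathfrak h_{O_L}$. For even $v(d)$ this proves necessity, and sufficiency is obvious.

Let $v(d)$ be odd. Then $R_0\equiv S_0\pmod j$ with $S_0\in\Lambda^2\mathfrak h$. Admissibility gives $S_0\in\Lambda^2\mathfrak h_+\oplus\Lambda^2\mathfrak h_-$. We must show that the second component vanishes.

Let $\Phi_0$ be the set of roots vanishing on $\operatorname{im}S_0$, and let $U_0\subset U$ be the corresponding subgroup. For $\beta\notin\Phi_0$ we have $e_\beta\cdot S_0\neq0$, because it is a nonzero multiple of $e_\beta\wedge S_0h_\beta$.

We claim that $u\in U(O_L)U_0(L)$. Suppose inductively that, after left multiplication by $U(O_L)$, we have $u=u'u_0$ with $u_0\in U_0(L)$ and
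$$u'\equiv\prod_{\operatorname{ht}\beta=k}\exp(x_\beta e_\beta)$$
modulo root groups of greater height. For $\beta\notin\Phi_0$ of height $k$, the weight-$\beta$ part of $uR_0$ is $x_\beta\,e_\beta\cdot R_0$, since all weights of $u_0R_0$ lie in the span of $\Phi_0$. Hence $x_\beta\in O_L$. Move these factors into $U(O_L)$, and move those with $\beta\in\Phi_0$ into $u_0$. This raises $k$ and proves the claim.

Now take $x\in\operatorname{im}S_0\cap\mathfrak h_-$. It is fixed by $U_0T$, so $gx\in\mathfrak g_{O_L}$. Since $g^{-1}\sigma(g)\in w_0T$, we have $\sigma(gx)=-gx$. Thus $gx\in j\mathfrak g_O$. The eigenvalues of $\operatorname{ad}x$ are then complex numbers divisible by $j$, so $x=0$. Hence $S\in\Lambda^2_O\mathfrak t_O$.

### Sufficiency for odd $v(d)$

With $\beta$ running over the cascade, put
$$J=\exp(jf_*)\exp\Big(-\frac1{2j}\sum e_\beta\Big).$$
In each of the commuting copies of $SL_2$ this is $\begin{pmatrix}1&-1/(2j)\\ j&1/2\end{pmatrix}$. It follows that $J^{-1}\sigma(J)\in w_0T$, that $J$ fixes $\mathfrak h_+$, and that $J(jh_\beta)=e_\beta+tf_\beta$. In particular $J\mathfrak t_O\subset\mathfrak g_O$.

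The solution $R_1=JR(j,\emptyset,0)$ is defined over $K$. By (5), $W_{R_1}=\exp(jf_*)(\mathfrak n_L^+\oplus j\mathfrak t_K)$. Its reduction is
$$\exp(\epsilon f_*)(\mathfrak n^+[\epsilon]\oplus\mathfrak h_-\oplus\epsilon\mathfrak h_+).$$
By Lemma 2(1) and (6), $R_1$ is integral. Therefore $JR(b,\emptyset,S)=(b/j)R_1+JS$ is integral whenever $d\in O$ and $S\in\Lambda^2_O\mathfrak t_O$. ∎

## 6. Proof of Theorem C

### The case $v(d)=0$

Let $gR_0$ be integral, with $g\in G(O)\,u\,T(K)$ and $u\in U(K)$. By (3), $u\rho$ is integral. Every $\beta(\rho)$ is a unit, so the height induction of §5 gives $u\in U(O)$.

Hence every class is represented by $\nu(t)R_0$ for a cocharacter $\nu$ of $T$. This operator is obtained from $R_0$ by replacing $\theta_+e_\alpha$ with $t^{n_\alpha}e_{\tau\alpha}$, and $\theta_-$ with the new adjoint, where $n_\alpha=\langle\tau\alpha-\alpha,\nu\rangle$. Every tuple $(n_\alpha)$ occurs, and the operator is integral exactly when all $n_\alpha\ge0$. By (3), two such operators are $G(O)$-conjugate only if they are $T(O)$-conjugate, which preserves $(n_\alpha)$. This proves part 1.

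### The case $v(d)=1$

Fix a solution $R$ with parameters $(\tau,S)$, and let $\mathcal W=G(L)W_R$. Call $W\in\mathcal W$ *good* if $\overline W\cap\mathfrak g=0$.

**Step 1. $X(b,\tau,S)$ is the set of $G(O_L)$-orbits in $\mathcal W$ that contain a good member.**

By (6), a good member is $W_{R'}$ for an integral solution $R'$. We first check that $R'$ has the same parameters as $R$. Over $\overline K$ the double is $\mathfrak g\times\mathfrak g$, with $\mathfrak g$ embedded diagonally. The set of $x\in G\times G$ with $xW_R$ transversal to $\mathfrak g$ is open and irreducible. The Lie algebra of $\operatorname{Stab}W_R$ contains $W_R$. So every double coset $G\,x\operatorname{Stab}W_R$ in this set is open, and there is only one. Hence $R'\in G(\overline K)R$.

It remains to show that if $W$ and $xW$ are good, with $x\in G(O_L)$, then $x\in G(O)\operatorname{Stab}W$.

Let $D\subset G(\mathbb C[\epsilon])$ be the analytic subgroup with Lie algebra $\overline W$. The same openness argument, in the connected set $\{y:y\overline W\cap\mathfrak g=0\}$, shows that $x\bmod t$ lies in $G(\mathbb C)D$.

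For $w\in W\cap\mathfrak g_{O_L}$, the exponentials of $w$ in the complex Lie groups $G(O_L/t^k)$ are compatible. They define an element $\exp w\in G(O_L)$ stabilizing $W$. So elements of $D$ lift to $\operatorname{Stab}W$, and we may assume $x\equiv1\pmod t$.

If $x\equiv1\pmod{t^k}$, then $x\equiv\exp(t^ky)\exp(t^kw)\pmod{t^{k+1}}$ for some $y\in\mathfrak g_O$ and $w\in W\cap\mathfrak g_{O_L}$. Removing these factors successively and passing to the limit proves the assertion.

**Step 2. The orbits correspond to semilinear involutions of $\mathfrak m_L$.**

Since $\mathcal N=K^\times$, we may take $a=(1,\dots,1)$ in (5). Let $P$ be the standard parabolic subgroup with Lie algebra $\mathfrak n_P\oplus\mathfrak m\oplus\mathfrak z$, where $\mathfrak z$ is the centre of the Levi subalgebra. Put $\mathfrak h_{\mathfrak m}=\mathfrak h\cap\mathfrak m$ and $\varphi_0=\theta^{-1}\sigma_a=\vartheta_0\sigma$ on $\mathfrak m_L$.

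If $h\in\mathfrak h_{\mathfrak m,L}$ is fixed by $\varphi_0$, then $x=(h-\theta h)/(2b)$ lies in $\mathfrak t_K$, and (2) gives $(S+b)x=h$. So the Lagrangian subspace $Y\subset\mathfrak h_L$ contains $\mathfrak h_{\mathfrak m,L}^{\varphi_0}$, which is Lagrangian in $\mathfrak h_{\mathfrak m,L}$. Therefore $Y=\mathfrak h_{\mathfrak m,L}^{\varphi_0}\oplus Z$ with $Z\subset\mathfrak z_L$. Formula (5) becomes $g^{-1}W_R=W(\varphi_0)$, where
$$W(\varphi)=\mathfrak n_{P,L}\oplus\mathfrak m_L^\varphi\oplus Z .$$

Let $\mathcal I$ be the set of involutions in $M(L)\varphi_0$. By Steinberg's theorem, connected reductive $K$-groups have trivial $H^1$. So $\mathcal I$ is a single $M(L)$-conjugacy class.

The centre of the Levi subgroup of $P$ is a split torus. Hence $P\to M$ is surjective on points over $L$, $O_L$ and $\mathbb C[\epsilon]$. Since $G(L)=G(O_L)P(L)$, every orbit in $\mathcal W$ contains some $W(\varphi)$ with $\varphi\in\mathcal I$, and every such $W(\varphi)$ lies in $\mathcal W$.

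The subalgebra $\mathfrak n_{P,L}$ is the set of nilpotent elements in the radical of the $L$-span of $W(\varphi)$. So an element of $G(O_L)$ carrying $W(\varphi)$ to $W(\varphi')$ lies in $P(O_L)$. We conclude that
$$G(O_L)\backslash\mathcal W\cong M(O_L)\backslash\mathcal I .$$

**Step 3. The map $(\mu,\vartheta)\mapsto\mu(j)\vartheta\sigma$ identifies the classes of pairs in Theorem C with $M(O_L)\backslash\mathcal I$.**

If $\vartheta$ inverts $\mu$, then $(\mu(j)\vartheta\sigma)^2=\mu(-1)\vartheta^2$. So the map is well defined.

Let $\varphi\in\mathcal I$ and $\Lambda=\mathfrak m_{O_L}$. By the Cartan decomposition, after conjugation by $M(O_L)$ we have $\varphi\Lambda=\mu(j)\Lambda$ for a unique dominant $\mu$. The relation $\varphi^2=1$ forces $\vartheta_0\mu\vartheta_0^{-1}$ to be conjugate to $\mu^{-1}$. Choose $\vartheta_1\in M(\mathbb C)\vartheta_0$ inverting $\mu$, and put $\varphi_1=\mu(j)\vartheta_1\sigma$. Both $\varphi$ and $\varphi_1$ exchange $\Lambda$ and $\mu(j)\Lambda$.

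Let $\mathfrak m_k$ be the weight spaces of $\mu$, and $M_\mu$ its centralizer. The common stabilizer of the two lattices in $M(L)$ is $\mathcal U\rtimes M_\mu(\mathbb C)$, where $\mathcal U$ is pro-unipotent with Lie algebra
$$j\mathfrak m_{0,O_L}\oplus\bigoplus_{k\ne0}j^{\max(k,0)}\mathfrak m_{k,O_L}.$$
The set $E=M_\mu(\mathbb C)\cup M_\mu(\mathbb C)\varphi_1$ is a group normalizing $\mathcal U$. So $\varphi=u\psi$ with $u\in\mathcal U$ and $\psi\in M_\mu(\mathbb C)\varphi_1$.

From $\varphi^2=1$ we get $\psi^2=1$ and $\psi u\psi=u^{-1}$. Square roots in $\mathcal U$ exist and are unique, so $\varphi=u^{1/2}\psi u^{-1/2}$. This proves surjectivity.

For injectivity, take two pairs with dominant cocharacters whose involutions are $M(O_L)$-conjugate. The cocharacters coincide, and a conjugating element stabilizes both lattices. Projecting $\mathcal U\rtimes E\to E$ shows that the pairs are conjugate under $M_\mu(\mathbb C)$.

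**Step 4. Every orbit contains a good member.**

In the Grassmannian of $(\dim\mathfrak g)$-dimensional subspaces of $\mathfrak g[\epsilon]$, let $\mathcal O$ be the set of subspaces having a $G(\mathbb C[\epsilon])$-conjugate transversal to $\mathfrak g$. It is open and invariant. So a subspace lies in $\mathcal O$ as soon as some limit of its conjugates does. Since $G(O_L)\to G(\mathbb C[\epsilon])$ is onto, it suffices to prove $\overline{W(\varphi)}\in\mathcal O$ for $\varphi=\mu(j)\vartheta\sigma$.

We degenerate the $\mathfrak m$-component under $M(\mathbb C[\epsilon])$, which leaves the other two components unchanged. We have
$$\mathfrak m_L^\varphi\cap\Lambda=\mathfrak m_{0,O}^{\vartheta}\oplus j\mathfrak m_{0,O}^{-\vartheta}\oplus\bigoplus_{k>0}\{x+j^k\vartheta\sigma x:x\in\mathfrak m_{-k,O_L}\}.$$
Reducing, and taking lowest-weight terms under $\mu$, gives
$$\mathfrak m_{<0}[\epsilon]\oplus\mathfrak m_0^\vartheta\oplus\epsilon\mathfrak m_0^{-\vartheta}.$$

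On $M_\mu$ the automorphism $\vartheta$ has square one. Choose a torus of $M_\mu$ that is maximal among those inverted by $\vartheta$, and let $\mathfrak l\subset\mathfrak m_0$ be its centralizer. By the standard theory of symmetric pairs, $\vartheta$ is trivial on $[\mathfrak l,\mathfrak l]$. Taking lowest-weight terms under a generic cocharacter of this torus gives
$$\mathfrak u[\epsilon]\oplus[\mathfrak l,\mathfrak l]\oplus\mathfrak z(\mathfrak l)^\vartheta\oplus\epsilon\,\mathfrak z(\mathfrak l)^{-\vartheta}.$$
Here $\mathfrak l\oplus\mathfrak u$ is a parabolic subalgebra of $\mathfrak m$, and $\vartheta\mathfrak u$ is the opposite nilradical.

Apply Lemma 2(2) to $[\mathfrak l,\mathfrak l]$. The resulting limit is
$$\mathfrak n'[\epsilon]\oplus\mathfrak c^w\oplus\epsilon\mathfrak c^{-w},$$
where $\mathfrak c\oplus\mathfrak n'$ is a Borel subalgebra of $\mathfrak m$, and $w$ is $\vartheta|_{\mathfrak c}$ composed with the longest Weyl element of $\mathfrak l$.

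Conjugate so that $\mathfrak c=\mathfrak h_{\mathfrak m}$ and $\mathfrak n'=\mathfrak n^+\cap\mathfrak m$. Then $w$ is induced by an element of $M\vartheta_0$ and sends all positive roots to negative roots. Hence $w=\vartheta_0|_{\mathfrak h_{\mathfrak m}}$. We have therefore degenerated $\overline{W(\varphi)}$ to $\mathfrak n^+[\epsilon]\oplus\overline Y$, whatever the pair $(\mu,\vartheta)$ was.

The lattice dual to $\mathfrak t_O$ is $\mathfrak t_O^*=\mathfrak h_{+,O}\oplus j^{-1}\mathfrak h_{-,O}$, and $\mathfrak h_{O_L}=\mathfrak t_O\oplus b\,\mathfrak t_O^*$. By hypothesis $S\mathfrak t_O^*\subset\mathfrak t_O$. So $(S+b)\mathfrak t_O^*$ is also a complement to $\mathfrak t_O$, and $\overline Y$ meets $\mathfrak h_+\oplus\epsilon\mathfrak h_-$ trivially. By Lemma 2(1), $\mathfrak n^+[\epsilon]\oplus\overline Y\in\mathcal O$.

Steps 1–4 prove Theorem C. ∎

## 7. Proof of Corollary D

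In our conventions $r_{CG}(i,n)$ is proportional to $R(1,\tau,S_1)$, where $\Gamma_1=\Gamma\setminus\{\alpha_i\}$ and $\tau\alpha_k=\alpha_{k-i}$, with indices modulo $n$. This triple is symmetric, and $\operatorname{Lie}P=\mathfrak p(i,n)=:\mathfrak p$.

Condition (2) prescribes a skew operator on a hyperplane, so its solution is unique. Take $b=j$ and $S=jS_1$. By symmetry of $\tau$, the operator $w_0\bar S$ also solves (2), so it equals $S$. Hence $S_1\in\mathfrak h_+\wedge\mathfrak h_-$ and $S\in\Lambda^2_O\mathfrak t_O$.

The map $\tau^{-1}\iota:\alpha_k\mapsto\alpha_{i-k}$ reverses each component of $\Gamma_1$. So $\vartheta_0$ is inner, and the trivial pair $(\mu,\vartheta)=(1,1)$ occurs in Theorem C. It yields an integral solution $R$ with discriminant $t$ such that $W_R$ is $G(O_L)$-conjugate to $\mathfrak n_{P,L}\oplus\mathfrak m_K\oplus Z$.

The reduction $R|_{t=0}$ is triangular. Its image is the projection of $\overline{W_R}$ to $\mathfrak g$. Since $\dim\mathfrak z=1$, this image is conjugate to $\mathfrak p$ or to $[\mathfrak p,\mathfrak p]$. A skew operator has even rank, and $\dim\mathfrak p=n^2-1-i(n-i)$ is even for coprime $i,n$. So the image is conjugate to $\mathfrak p$.

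Finally, $R\in j\,G(L)\,R(1,\tau,S_1)$. Every complex polynomial vanishing on the cone over the orbit of $r_{CG}(i,n)$ therefore vanishes at $R$, and hence at $R|_{t=0}$. A suitable conjugate of $R|_{t=0}$ is the required $r$-matrix. ∎

## References

- [AJ] N. Andruskiewitsch, P. Jancsa, *On simple real Lie bialgebras*, IMRN (2004).
- [AP] S. Alsaody, A. Pianzola, *On the classification of Lie bialgebras by cohomological means*, arXiv:1810.05288.
- [AS] S. Alsaody, A. Stolin, *Lie bialgebras, fields of cohomological dimension at most 2 and Hilbert's seventeenth problem*, arXiv:1602.00284.
- [BD] A. Belavin, V. Drinfeld, *Triangle equations and simple Lie algebras*, Math. Phys. Reviews 4 (1984).
- [EK] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras I, II*, Selecta Math. 2 (1996), 4 (1998).
- [EL] S. Evens, J.-H. Lu, *On the variety of Lagrangian subalgebras I, II*, Ann. Sci. ENS 34 (2001), 39 (2006).
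- [Ga] S. Garibaldi, *The Rost invariant has trivial kernel for quasi-split groups of low rank*, arXiv:math/0009162.
- [GG] M. Gerstenhaber, A. Giaquinto, *Boundary solutions of the classical Yang–Baxter equation*, Lett. Math. Phys. 40 (1997).
- [Ho] D. Hoffmann, *On the dimensions of anisotropic quadratic forms in $I^4$*, Invent. Math. 131 (1998).
- [Jo] G. Johnson, *Subprime solutions of the classical Yang–Baxter equation*, arXiv:1712.07258.
- [KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, AMS, 1998.
- [Ko] B. Kostant, *The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group*, Moscow Math. J. 12 (2012).
- [KPS] E. Karolinsky, A. Pianzola, A. Stolin, *Classification of quantum groups via Galois cohomology*, arXiv:1806.05640.
- [OVV] D. Orlov, A. Vishik, V. Voevodsky, *An exact sequence for $K^M_*/2$ with applications to quadratic forms*, Ann. of Math. 165 (2007).
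- [PS] A. Pianzola, A. Stolin, *Belavin–Drinfeld quantum groups and Lie bialgebras: Galois cohomology considerations*, arXiv:1605.09708.
- [Se] N. Semenov, *Motivic construction of cohomological invariants*, arXiv:0905.4384.
- [SP] A. Stolin, I. Pop, *Classification of quantum groups and Lie bialgebra structures on $sl(n,\mathbb F)$. Relations with Brauer group*, arXiv:1402.3083.
- [St] A. Stolin, *On rational solutions of Yang–Baxter equation for $\mathfrak{sl}(n)$*, Math. Scand. 69 (1991).
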